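# Flexible Test Design in Competitive Admission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms compete for privately informed candidates by posting tests, and candidates prefer the test they are most likely to pass. I let firms design any test, at a convex and submodular cost. This class includes mutual information and the log-likelihood ratio costs. For any finite number of firms and types, there is exactly one symmetric equilibrium. Firms randomise over a ladder of tests ordered by leniency, and their tests are too accurate at the margin. If conclusive evidence is infinitely costly and candidates see all firms, every equilibrium, symmetric or not, yields zero profits. Cheaper testing need not remove the waste. As log-likelihood ratio costs are scaled to zero, spending on tests does not vanish and can absorb the whole first-best surplus. In the limit, all of it goes into making rejections more conclusive. Under mutual information, the market instead converges to the first best.

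## 1 Introduction

An employer who publishes a hiring test makes an offer to every candidate: a probability of passing. Candidates compare these offers, so the test determines who applies as well as who is hired. Which tests does competition then produce?

Hancart (2025) answers this question for two firms that choose from a two-parameter family of free tests. The firms pick the most accurate test and make it as easy as possible, so they learn a great deal about the candidates they reject. He restricts the family because, when every test is free, it is an equilibrium to sort candidates perfectly. This leaves open whether the distortion comes from competition or from the restriction.

In this paper, a firm can post any test and pays for the information it contains. A test is then a vector of bids, one for each type. The firm wants to outbid its rivals for good types and to be outbid for bad types, and a single cost ties all the bids together. Payoffs are discontinuous, and strategies are distributions on a space of arbitrary dimension.

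Theorem 1 shows that this game has exactly one symmetric equilibrium. Firms randomise along a single increasing curve of tests, which I call the *ladder*. Identical firms therefore differ in selectivity, but they do not specialise in different types. Their tests are too accurate at the margin, and the top of the ladder is more lenient than the test a firm would choose if it could take its applicants for granted.

The remaining results concern markets in which candidates see every firm. They depend on whether conclusive evidence has a finite cost. If it does not, the ladder is the unique solution of a boundary value problem and is independent of the number of firms (Proposition 1). Moreover, all equilibria, including asymmetric ones, give every firm zero profits (Theorem 2).

Theorem 3 shows where the surplus goes when testing is cheap. Under log-likelihood ratio costs, firms race to reduce the chance of rejecting a good candidate. That chance becomes exponentially small, and the cost of the race does not vanish. Mildly unproductive candidates continue to be hired, although a monopolist would screen them out. The excessive learning from rejections found by Hancart thus arises without any restriction on tests. If conclusive evidence has a finite cost, the race ends at certainty and cheap testing restores the first best (Proposition 2).

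The property behind these results is that standard information costs are submodular: passing one type more often makes it cheaper to pass the others. This orders each firm's best responses. The main technical step is to compare *different* equilibrium strategies. I splice two ladders, type by type, and show that profits are monotone along the spliced paths. The argument does not depend on the sign of a candidate's productivity, and it yields both uniqueness and zero profits.

### Relation to the literature

The closest paper is Hancart (2025), whose application game I adopt. My model does not nest his, which has a continuum of types and free tests. Chade, Lewis and Smith (2014) study competing colleges with a fixed signal. Adda and Ottaviani (2024) study how evaluation noise affects applications. In Farboodi, Kondor and Kurlat (2025), identical lenders invest in reducing two kinds of screening error and end up heterogeneous, in a market with interest rates.

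I use the costs of Sims (2003) and Pomatto, Strack and Tamuz (2023). Submodularity of information costs appears in Morris and Yang (2022), who also show that the cheap-information limit of a coordination game depends on the cost function.

The ordering of best responses is a standard lattice argument (Topkis, 1978). Equilibria with ordered offers appear in the competitive screening models of Farinha Luz (2017), Garrett, Gomes and Maestri (2019) and Lester et al. (2019), where incentive constraints link the types. Jagadeesan, Garg and Steinhardt (2023) study multidimensional all-pay competition with positive prizes. They characterise when an equilibrium lies on a ray, and show that specialisation can sustain profits. Here prizes have both signs, the curve is endogenous, and uniqueness holds among all symmetric mixed equilibria. The splicing argument is in the spirit of comparison principles for order-preserving systems with a conserved quantity (Crandall and Tartar, 1980).

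Three features have one-dimensional antecedents: rent dissipation in all-pay auctions (Baye, Kovenock and de Vries, 1996), jumps to a bid cap (Che and Gale, 1998), and harmful entry when bidding is costly (Lang and Rosenthal, 1991).

## 2 Model

There are $n\ge2$ firms and a unit mass of candidates. Each candidate privately knows his type $i$, drawn from a finite set $I$. Type $i$ has mass $f_i>0$ and productivity $\theta_i\neq0$. Write $v_i=f_i\theta_i$. The *good* types $I^+$ have $v_i>0$ and the *bad* types $I^-$ have $v_i<0$. I assume that $I^+\ne\emptyset$ and $\sum_iv_i<0$, so hiring without a test is unprofitable. The first-best surplus is $V=\sum_{i\in I^+}v_i$.

A *test* is a vector $x\in[0,1]^I$, where $x_i$ is the probability that type $i$ passes and is hired. If all candidates take the test, its revenue is
$$R(x)=\sum_iv_ix_i .$$
The tests $\mathbf 0$ and $\mathbf 1$ fail and pass everybody. I write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. Two tests are *ordered* if $x\le y$ or $y\le x$.

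Firms post tests simultaneously, and posting $x$ costs $C(x)$. Each candidate ranks the firms by his probability of passing, breaking ties uniformly. He applies to the firm ranked $k$-th with probability $\alpha_k$, where
$$\alpha_1\ge\dots\ge\alpha_n\ge0,\qquad \alpha_1>\alpha_n,\qquad\textstyle\sum_k\alpha_k=1.$$
The market is *frictionless* if $\alpha_1=1$, as in Hancart (2025). Other weights arise when a candidate applies to the best firm in a random sample. A firm's payoff is the total productivity of its hires minus the cost of its test. I study Nash equilibria in mixed strategies.

### 2.1 Cost of tests

The cost $C:[0,1]^I\to[0,\infty]$ is lower semicontinuous and vanishes on constant tests. Subscripts on $C$ denote partial derivatives.

**Assumption 1.** *(a) $C$ is convex. It is strictly convex on the segment joining any two distinct tests of finite cost that are not both constant.*

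*(b) If $x$ and $y$ have finite cost and are not ordered, then*
$$C(x\vee y)+C(x\wedge y)<C(x)+C(y).$$

Part (a) implies that every non-constant test has positive cost. For $K\subsetneq I$, let $X_K$ be the set of tests with $x_i=1$ for $i\in K$ and $0<x_i<1$ otherwise.

**Assumption 2.** *The cost is of one of two kinds.*

- *Unbounded: $C$ is finite exactly on $(0,1)^I\cup\{\mathbf 0,\mathbf 1\}$.*
- *Bounded: $C$ is finite and continuous. At a non-constant test with $x_i\in\{0,1\}$, its derivative as $x_i$ moves into $(0,1)$ is $-\infty$.*

*On each $X_K$ where it is finite, $C$ is twice continuously differentiable, with $C_{ij}<0$ for distinct $i,j\notin K$.*

**Examples.** Let $D(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$ and $\lambda>0$.

1. *Mutual information*, $C(x)=\lambda\sum_if_iD\big(x_i\,\|\sum_jf_jx_j\big)$, is bounded.
2. The *log-likelihood ratio cost*, $C(x)=\lambda\sum_{i\ne j}\beta_{ij}D(x_i\|x_j)$ with all $\beta_{ij}>0$, is unbounded.

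Appendix B verifies both assumptions for these costs.

Finally, I assume that testing is worthwhile: $\alpha_1R(x)>C(x)$ for some $x$. Then $\alpha_1R-C$ has a unique maximiser $x^m$. In a frictionless market, $x^m$ is the monopolist's test.

### 2.2 Discussion

**Signals.** Pass-fail tests are without loss of generality. Any experiment and acceptance rule induce a vector $x$, which is all that candidates care about. The pass-fail test $x$ is a garbling of that experiment, so it is weakly cheaper under any Blackwell-monotone cost. I do not require $x_i$ to increase with productivity.

**Costs and applications.** The cost is that of building the test, and it does not depend on who applies. A cost per applicant would give a different game. As in Hancart (2025), candidates respond to arbitrarily small differences in pass probabilities. This matters for the limit in Theorem 3.

## 3 Analysis

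Whatever its rivals do, a firm's share of type $i$ depends on its own test only through $x_i$. Its expected revenue is therefore *separable*: it has the form $A(x)=\sum_iA_i(x_i)$.

**Lemma 1.** *For any strategies of its rivals, any two best responses of a firm are ordered.*

*Proof.* Separability gives $A(x\vee y)+A(x\wedge y)=A(x)+A(y)$. If two best responses $x$ and $y$ were not ordered, Assumption 1(b) would make $x\vee y$ or $x\wedge y$ strictly better. ∎

The remaining proofs are in Appendix A. If a firm beats each rival independently with probability $u$, its expected share of applications is
$$w(u)=\sum_{k=1}^n\alpha_k\binom{n-1}{k-1}u^{n-k}(1-u)^{k-1}.$$
This function increases strictly from $\underline g=\alpha_n$ to $\bar g=\alpha_1$.

**Theorem 1.** *There is exactly one symmetric equilibrium. In it, each firm posts $q(w(U))$, where $U$ is uniform on $[0,1]$ and the ladder $q:[\underline g,\bar g]\to[0,1]^I$ is nondecreasing. Moreover:*

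1. *The ladder is continuous, except where the pass probability of a good type jumps to one. Each $q_i$ is strictly increasing while it lies in $(0,1)$. If $q(g)\ne\mathbf 0$, every type passes with positive probability and every bad type fails with positive probability.*
2. *For almost every $g$ with $q(g)\neq\mathbf 0$, and every $i$ with $q_i(g)<1$,*
$$\frac{C_i(q(g))}{v_i}=g+\frac{q_i(g)}{q_i'(g)}>g.\tag{1}$$
3. *The top of the ladder satisfies $q(\bar g)\ge x^m$. In particular, the equilibrium is not pure.*
4. *If the cost is unbounded, each firm earns at most $\max_x\{\alpha_nR(x)-C(x)\}\le\alpha_nV$.*

A firm posting $q(g)$ expects to attract the share $g$ of every type that it passes with interior probability. With this pool held fixed, it would set $C_i/v_i=g$. Equation (1) says that it goes further in reducing both kinds of error. Passing good types more often attracts them, and passing bad types less often sends them to a rival.

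To see why the equilibrium is unique, take two equilibrium ladders $q$ and $\tilde q$, with profits $\Pi$ and $\tilde\Pi$. Imagine two markets, in which all firms use $q\vee\tilde q$ and $q\wedge\tilde q$ respectively. By submodularity, the profits at position $g$ in these markets sum to at least $\Pi+\tilde\Pi$. I show that the first profit rises with $g$ and the second falls. At the top of the first ladder and the bottom of the second, profits are bounded by the payoff from a deviation in either original equilibrium. The sum is therefore at most $2\min\{\Pi,\tilde\Pi\}$. All these inequalities must bind, which forces the two ladders to be ordered. A second splice, with one ladder slightly shifted, shows that they coincide.

Part 3 has a counterpart in the difficulty order. With two types, suppose the bad type passes with probability $a$ and the good type with probability $b$. One test is *less difficult* than another if both $b/a$ and $(1-b)/(1-a)$ are weakly lower (Hancart, 2025, Definition 1).

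**Observation 1.** *With two types and either of the example costs, $q(\bar g)$ is less difficult than $x^m$.*

**Comparative statics.** Let $g_0=\inf\{C(x)/R(x):R(x)>0\}$. This is the market share above which testing can pay.

**Proposition 1.** *Suppose the market is frictionless and the cost is unbounded. The ladder is the unique continuous map $q:[0,1]\to[0,1)^I$ that vanishes on $[0,g_0]$, has strictly increasing coordinates on $[g_0,1]$, and satisfies*
$$v_i\,d(g\,q_i)=C_i(q)\,dq_i\quad\text{on }(g_0,1)\text{ for all }i,\tag{2}$$
$$C(q(1))=R(q(1)),\qquad C_i(q(1))=v_i\quad\text{for all }i\in I^-.\tag{3}$$
*It does not depend on $n$. Every type's probability of being hired is strictly decreasing in $n$.*

An additional firm leaves the available offers unchanged but makes each firm choose lower ones. The second effect is strong enough to lower the best offer that a candidate receives.

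## 4 Asymmetric equilibria and cheap testing

Throughout this section, the market is frictionless.

### 4.1 Asymmetric equilibria

Firms might hope to soften competition by designing tests that appeal to different good types. With unbounded costs, no such arrangement is profitable.

**Theorem 2.** *If the cost is unbounded, every firm earns zero in every equilibrium, symmetric or not.*

Expected spending on tests therefore equals the expected productivity of all hires, however cheap the technology is.

### 4.2 Cheap testing

Zero profits could reflect expensive tests or poor hires. To separate the two, take the log-likelihood ratio cost and let $\lambda\to0$. Write $q^\lambda$ for the ladder and $S^\lambda$ for the firms' total expected spending. For good $j$ and bad $i$, define
$$b_j=\sum_{i\in I^-}\beta_{ij},\qquad \tau_i=\sum_{j\in I^+}\frac{\beta_{ij}}{b_j}\,v_j .$$
The numbers $\tau_i$ sum to $V$. Call $\lambda\sum_{i\ne j}\beta_{ij}x_i\log(x_i/x_j)$ the cost of the pass signal. The rest of $C(x)$ is the cost of the fail signal.

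**Theorem 3.** *Under the log-likelihood ratio cost, there is $\kappa>0$ such that the following hold for every $g\in(0,1]$ as $\lambda\to0$.*

1. *Every good type $j$ fails with exponentially small probability:*
$$\liminf\ \lambda\log\frac1{1-q^\lambda_j(g)}\ge\frac{g\,v_j}{b_j}.$$
*For small $\lambda$, every type passes $q^\lambda(g)$ with probability at least $\kappa\lambda$, and the cost of the pass signal is $O(\lambda\log\frac1\lambda)$.*
2. *Spending does not vanish: $\liminf S^\lambda>0$. If $|v_i|>\tau_i$ for every bad type, then $S^\lambda\to V$.*
3. *Every bad type satisfies $\liminf q^\lambda_i(g)\ge1-|v_i|/(g\tau_i)$. Hence a bad type with $|v_i|<\tau_i$ is hired with probability bounded away from zero.*

*By contrast, a monopolist earns $V-O(\lambda\log\frac1\lambda)$ and, for small $\lambda$, fails every type with probability at least $\kappa\lambda$.*

Failing a competitive test is thus far stronger evidence than failing the monopolist's test. Firms buy this evidence to assure good candidates that they will pass, although it has almost no value for the hiring decision. With a single bad type, the condition in part 2 always holds, and the race consumes the whole first-best surplus.

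Part 3 is a consequence of the same race. Because each rejection requires overwhelming evidence, it is cheaper to hire some mildly unproductive candidates than to reject them. If $\beta_{ij}=f_if_j$, this applies to every bad type with $|\theta_i|<\mathbb E[\max\{\theta,0\}]/\Pr(\theta<0)$.

**Proposition 2.** *Let $C=\lambda c$, where $c$ is bounded. For small $\lambda$, firms pass all good types with probability one in the symmetric equilibrium. Industry profits are $V-O(\lambda)$.*

In both cases, cheap testing makes rejections conclusive or nearly so. The perfect-sorting equilibrium with free tests approximates profits under bounded costs, but not under log-likelihood ratio costs.

## 5 Conclusion

Competition in test design has a unique symmetric equilibrium even when firms can choose any test. Submodularity of the information cost reduces the choice to a position on one ladder. Whether firms gain from cheap testing depends on whether they can ever guarantee good candidates a pass.

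I have not characterised asymmetric equilibria beyond their profits. Nor have I treated a continuum of types, capacity constraints or wages. Hancart (2025) shows that the last two make tests more difficult, and it remains to be seen whether they do so under flexible design.

## A Proofs

### A.1 Preliminary results

I use two standard facts.

*Quantile paths.* Suppose the support of a distribution on $[0,1]^I$ is totally ordered. Let $p(u)$ be the vector of its right-continuous marginal quantiles, with $p(1)=p(1-)$. Then $p(U)$ has that distribution, and the support consists of the values and left limits of $p$.

*Locality.* If two functions of bounded variation on an interval agree on a Borel set, then the non-atomic parts of their Stieltjes measures have the same restriction to that set (Ambrosio, Fusco and Pallara, 2000, Proposition 3.92).

A nondecreasing function $p_i$ on $[s,t]$ *reaches* $z$ at time $\inf\{g:p_i(g)\ge z\}$ and *exceeds* $z$ at time $\inf\{g:p_i(g)>z\}$. The infimum of the empty set is $t$.

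**Lemma 2 (Splicing).** *Let $A,\tilde A,\hat A$ be separable, with right-continuous components of bounded variation. Let $p,\tilde p:[s,t]\to[0,1]^I$ be nondecreasing. Suppose that $p(g)$ maximises $A-C$ and $\tilde p(g)$ maximises $\tilde A-C$ for every $g$. Put $M=p\vee\tilde p$ and $m=p\wedge\tilde p$.*

*(a) Suppose that, within each interval $(M_i(s),M_i(t)]$,*

- *$d\hat A_i\ge dA_i$ on the set of points that $p_i$ reaches no later than $\tilde p_i$;*
- *$d\hat A_i\ge d\tilde A_i$ on the set of points that $\tilde p_i$ reaches no later than $p_i$.*

*Then $(\hat A-C)(M(s))\le(\hat A-C)(M(t))$.*

*(b) Suppose these conditions hold within each $(m_i(s),m_i(t)]$, with $\le$ in place of $\ge$ and "no earlier" in place of "no later". Then $(\hat A-C)(m(s))\ge(\hat A-C)(m(t))$.*

*(c) Part (a) remains true if, for some coordinates, the components are left-continuous, "reaches" is replaced by "exceeds", and the interval is $[M_i(s),M_i(t))$.*

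*Proof.* If $y$ maximises $A-C$ and $x$ has finite cost, then
$$C(x\vee y)-C(x)\le C(y)-C(x\wedge y)\le A(y)-A(x\wedge y)=A(x\vee y)-A(x).\tag{4}$$

Take a grid $s<g_1<\dots<g_N=t$. Starting from $M(s)$, take the maximum successively with $p(g_1),\tilde p(g_1),p(g_2),\tilde p(g_2),\dots$, ending at $M(t)$. A step that raises coordinate $i$ from $z$ to $z'$ covers $(z,z']$. Let $E_i$ and $\tilde E_i$ be the sets covered by the $p$-steps and the $\tilde p$-steps. They partition $(M_i(s),M_i(t)]$. Summing (4) and its analogue for $\tilde A$ gives
$$(\hat A-C)(M(s))-(\hat A-C)(M(t))\le\sum_i\Big[(dA_i-d\hat A_i)(E_i)+(d\tilde A_i-d\hat A_i)(\tilde E_i)\Big].$$
The positive part of $dA_i-d\hat A_i$ is concentrated on points that $\tilde p_i$ reaches strictly first. Each such point lies outside $E_i$ once the grid is fine enough. By dominated convergence, the mass that this positive part gives to $E_i$ tends to zero with the mesh. The same holds for the other term, which proves (a).

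For (c), let a step cover $[z,z')$ in the coordinates concerned.

For (b), start from $m(t)$ and take successive minima while descending the grid. In place of (4), use
$$C(x)-C(x\wedge y)\ge C(x\vee y)-C(y)\ge A(x)-A(x\wedge y).$$
On a fine grid, a point is now covered by the path that reaches it strictly later, if there is one. The same limit argument applies. ∎

### A.2 Proof of Theorem 1

I first prove existence and describe an arbitrary symmetric equilibrium. I then show that two equilibrium ladders are ordered, that they agree at their ends and jumps, and finally that they coincide.

Suppose all rivals use $\mu$, with marginal distribution functions $H_i$. A firm that passes type $i$ with probability $z$ attracts a share $W_i(z)$ of that type, equal to the average of $w$ over $[H_i(z-),H_i(z)]$. Its payoff is
$$\Phi=A-C,\qquad A_i(z)=v_i\,z\,W_i(z).$$

**Lemma 3.** *A symmetric equilibrium exists.*

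*Proof.* The argument is a direct version of payoff security (Reny, 1999). Let $\mathcal D_1\subset \mathcal D_2\subset\cdots$ be finite sets containing $\mathbf 0$, whose union $\mathcal D$ is the set of rational tests of finite cost. The finite symmetric game on $\mathcal D_k$ has a symmetric equilibrium $\mu_k$ (Nash, 1951). Its profit is $\Pi_k\ge0$, so $\mu_k$ is concentrated on the compact set $\{C\le V\}$. Pass to a subsequence converging weakly to $\mu$.

Total revenue is a linear combination of order statistics of the posted tests, so it is continuous. The cost is lower semicontinuous. The profit $\Pi$ when all firms use $\mu$ therefore satisfies $\Pi\ge\limsup\Pi_k$. Hence $\Pi\ge0$ and $\Pi\ge\limsup\Phi_k(y)$ for all $y\in \mathcal D$, where $\Phi_k$ is the payoff against $\mu_k$.

Take $x$ of finite cost. If the cost is unbounded and $x\in\{\mathbf 0,\mathbf 1\}$, then $\Phi(x)\le0$, because $W_i(1)$ does not depend on $i$. Otherwise, choose $y\in \mathcal D$ near $x$, with $y_i>x_i$ for good types and $y_i<x_i$ for bad types. Keep $y_i=x_i$ where this is impossible. The portmanteau theorem gives
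$$\liminf W_{k,i}(y_i)\ge W_i(x_i)\quad(i\in I^+),\qquad \limsup W_{k,i}(y_i)\le W_i(x_i)\quad(i\in I^-,\ x_i>0).$$
When $y_i=x_i=1$, the first inequality follows from $\liminf H_{k,i}(1-)\ge H_i(1-)$. Thus $\Pi\ge\sum_iv_iy_iW_i(x_i)-C(y)$. Letting $y\to x$ gives $\Pi\ge\Phi(x)$. ∎

Fix a symmetric equilibrium $\mu$ with profit $\Pi\ge0$. Its support lies in the closure of the set of best responses, so it is totally ordered by Lemma 1. Let $p$ be its quantile path and put $q=p\circ w^{-1}$. Call the points of the support *rungs*.

The function $q_i$ reaches $z$ at time $\rho_i(z)=w(H_i(z-))$. Put $\gamma_i=\rho_i(1)$. Let $\bar w(\gamma)$ be the average of $w$ over $[w^{-1}(\gamma),1]$. It is positive and strictly increasing, and $\bar w(\gamma)>\gamma$ unless $\gamma=\bar g$.

**Lemma 4.**

*(a) No $H_i$ has an atom in $(0,1)$. Hence $W_i=\rho_i$ is continuous on $(0,1)$, $W_i(1-)=\gamma_i$ and $W_i(1)=\bar w(\gamma_i)$.*

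*(b) Every best response $x\ne\mathbf 0$ has $x_i>0$ for all $i$ and $x_i<1$ for all bad $i$.*

*(c) Every rung is a best response, and no rung other than $\mathbf 0$ is constant.*

*(d) If $x\ne y$ are best responses, not both constant, then $A$ is not affine on the segment joining them.*

*(e) The ladder is continuous outside $\{\gamma_i:i\in I\}$. If $\underline g<\gamma_i<\bar g$, then $q_i(\gamma_i-)<1=q_i(\gamma_i)$.*

*(f) On an open interval that contains no $\gamma_j$ and on which $q$ is nowhere $\mathbf 0$, the ladder lies in one set $X_K$. For $i\notin K$, $W_i$ is continuously differentiable on the range of $q_i$, and*
$$C_i(q(g))=v_i\big[g+q_i(g)\,W_i'(q_i(g))\big].\tag{5}$$

*Proof.* (a) If $H_i$ has an atom at $z\in(0,1)$, some best response has $x_i=z$. Raise $x_i$ slightly if $i$ is good, and lower it if $i$ is bad. Revenue jumps up while the cost changes continuously, a contradiction.

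(b) Suppose the cost is bounded and $x$ is not constant. If $x_i=0$, raising it to $\varepsilon$ loses at most $|v_i|\varepsilon$ in revenue, while the cost falls at an infinite rate. If $x_i=1$ and $i$ is bad, lowering it raises revenue and reduces the cost. If the cost is unbounded, such tests have infinite cost.

It remains to exclude $\mathbf 1$. By the above, $H_i(1-)=1-\mu(\{\mathbf 1\})$ for every bad type, and $H_j(1-)$ is no larger for a good type. So $W_i(1)$ has a common positive value for bad types and a weakly smaller value for good types. Since $\sum_iv_i<0$, we get $\Phi(\mathbf 1)<0$.

(c) By (a) and (b), each $A_i$ is continuous, except for a possible upward jump at one when $i$ is good. So $\Phi$ is upper semicontinuous and every rung is a best response.

Suppose $z\mathbf 1$ equals $q(g)$ or $q(g-)$, with $0<z<1$. Its payoff is $gz\sum_iv_i$, so $g=0$. For small $g'>0$, the test $q(g')$ is interior and $g'R(q(g'))=\Pi+C(q(g'))\ge0$. Letting $g'\to0$ gives $R(z\mathbf 1)\ge0$, which is false.

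(d) Otherwise the midpoint would be strictly better, by Assumption 1(a).

(e) Suppose $q$ jumps at $g\notin\{\gamma_i\}$. Every coordinate that moves stays below one, and $A_i(z)=v_igz$ across its jump. This contradicts (c) and (d).

If $\underline g<\gamma_i<\bar g$, then $q_i(\gamma_i)=1$, so the cost is bounded and hence continuous. If also $q_i(\gamma_i-)=1$, the upward jump of $A_i$ at one would give $\Phi(q(\gamma_i-))>\lim_{g\uparrow\gamma_i}\Phi(q(g))=\Pi$.

(f) On such an interval, $q_i$ is continuous and strictly increasing for $i\notin K$, with inverse $W_i$. Let $z=q_i(g)<z'=q_i(g')$. Optimality of $q(g')$ and $q(g)$ gives
$$C(z',q_{-i}(g'))-C(z,q_{-i}(g'))\le A_i(z')-A_i(z)\le C(z',q_{-i}(g))-C(z,q_{-i}(g)).$$
Dividing by $z'-z$ and taking limits gives $A_i'(z)=C_i(q(W_i(z)))$. This is continuous in $z$ and is equivalent to (5). ∎

Now take a second symmetric equilibrium and mark its objects with tildes. Put $M=q\vee\tilde q$ and $m=q\wedge\tilde q$.

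**Lemma 5.** *We have $\Pi=\tilde\Pi$ and $\gamma_i=\tilde\gamma_i$ for all $i$. The tests $q(g)$ and $\tilde q(g)$ are ordered for every $g$. Both $M(\bar g)$ and $m(\underline g)$ are best responses in both equilibria.*

*Proof.* Define
$$A^\vee_i(z)=v_iz\min\{W_i(z),\tilde W_i(z)\},\qquad A^\wedge_i(z)=v_iz\max\{W_i(z),\tilde W_i(z)\},$$
and let $\Phi^\vee=A^\vee-C$ and $\Phi^\wedge=A^\wedge-C$. I claim that, for every $g$,
$$\Pi+\tilde\Pi\ \le\ \Phi^\vee(M(g))+\Phi^\wedge(m(g))\ \le\ \Phi^\vee(M(\bar g))+\Phi^\wedge(m(\underline g))\ \le\ 2\min\{\Pi,\tilde\Pi\}.\tag{6}$$

*First inequality.* Suppose $q_i(g)>\tilde q_i(g)$. At $z=q_i(g)$ we have $\rho_i(z)\le g\le\tilde\rho_i(z)$, so $W_i(z)\le\tilde W_i(z)$. At $z=\tilde q_i(g)$, either $z=0$ or $W_i(z)\le g=\tilde W_i(z)$. Hence
$$A_i^\vee(M_i(g))+A_i^\wedge(m_i(g))=A_i(q_i(g))+\tilde A_i(\tilde q_i(g)).$$
The reverse case is symmetric, and the identity is immediate if $q_i(g)=\tilde q_i(g)$. Assumption 1(b) now gives the inequality, strictly unless $q(g)$ and $\tilde q(g)$ are ordered.

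*Second inequality.* On $\{\rho_i\le\tilde\rho_i\}$ we have $A_i^\vee=A_i$. By locality, $dA_i^\vee=dA_i$ there, except possibly at the point one. If that point belongs to the set, both functions jump there by $v_i(\bar w(\gamma_i)-\gamma_i)$. Likewise $dA_i^\vee=d\tilde A_i$ on $\{\tilde\rho_i\le\rho_i\}$. Lemma 2(a) on $[g,\bar g]$ gives $\Phi^\vee(M(g))\le\Phi^\vee(M(\bar g))$. In the same way, Lemma 2(b) on $[\underline g,g]$ gives $\Phi^\wedge(m(g))\le\Phi^\wedge(m(\underline g))$.

*Third inequality.* Both ladders reach $m_i(\underline g)$ at time $\underline g$. So $\Phi^\wedge$, $\Phi$ and $\tilde\Phi$ agree at $m(\underline g)$. If $0<M_i(\bar g)<1$, both $W_i$ and $\tilde W_i$ equal $\bar g$ there. If $M_i(\bar g)=1$, then $i$ is good. Hence $\Phi^\vee\le\min\{\Phi,\tilde\Phi\}$ at $M(\bar g)$.

It follows that $\Pi=\tilde\Pi$ and that all these inequalities bind. If $M_i(\bar g)=1$, equality requires $W_i(1)=\tilde W_i(1)$, so $\gamma_i=\tilde\gamma_i$. For the other types, $\gamma_i=\tilde\gamma_i=\bar g$. ∎

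**Lemma 6.** *The ladders agree at $\underline g$ and $\bar g$. At every $\gamma_i\in(\underline g,\bar g)$, they have the same value and the same left limit.*

*Proof.* At the top, say $q(\bar g)\le\tilde q(\bar g)$. Both tests are best responses to $\mu$ by Lemma 5. Since $A$ is affine above $q(\bar g)$, Lemma 4(c) and (d) show that they are equal.

At the bottom, say $q(\underline g)\le\tilde q(\underline g)$. Both tests are best responses to $\tilde\mu$, and they equal one in the same coordinates. In the other coordinates, $\tilde A_i(z)=v_i\underline gz$ between them. So they too are equal.

Now let $\gamma=\gamma_j\in(\underline g,\bar g)$. Put $x=q(\gamma-)$ and $y=q(\gamma)$, and define $\tilde x,\tilde y$ likewise. Let $\Lambda$ be separable, with $\Lambda_i(z)=v_i\gamma z$ for $z<1$ and $\Lambda_i(1)=v_i\bar w(\gamma_i)$. Then $\Lambda=A$ on the box $[x,y]$ and $\Lambda=\tilde A$ on the box $[\tilde x,\tilde y]$.

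The tests $x$ and $\tilde x$ are limits of ordered pairs, so we may assume $x\le\tilde x$. I claim that $\tilde x\le y$. This is clear if $\tilde y\le y$. If $y\le\tilde y$, then $y\wedge\tilde x\in[x,y]$ and $y\vee\tilde x\in[\tilde x,\tilde y]$. So $\Lambda-C$ is at most $\Pi$ at these two points, while it equals $\Pi$ at $y$ and $\tilde x$. By Assumption 1(b), $y$ and $\tilde x$ are ordered. The claim follows because $\tilde x_j<1=y_j$.

Thus $\tilde x\in[x,y]$ is a best response to $\mu$. By Lemma 4(e), $x$ and $\tilde x$ equal one in the same coordinates, so $A$ is affine between them. Hence $x=\tilde x$. Finally, $y$ and $\tilde y$ are ordered, equal one in the same coordinates, and both lie in the larger of the two boxes. The same argument gives $y=\tilde y$. ∎

**Lemma 7.** *The two ladders coincide.*

*Proof.* Suppose not. By Lemmas 4(e) and 6, there is an interval $(s,t)$ that contains no $\gamma_i$, on which $q(g)\ne\tilde q(g)$ throughout, and for which
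$$x:=q(s)=\tilde q(s),\qquad y:=q(t-)=\tilde q(t-).$$
The ladders are continuous, distinct and ordered on $(s,t)$, so we may assume $q\le\tilde q$ throughout. Note that $x\ne y$, and so $y\neq\mathbf 0$.

Let $K=\{i:\gamma_i\le s\}$, and call the other coordinates *free*. All bad types are free. Put
$$R_K(\xi)=\sum_{i\notin K}v_i\xi_i,\qquad\psi_g=gR_K-C.$$
Since all rungs earn $\Pi$,
$$\psi_s(x)=\psi_g(\tilde q(g))=\psi_t(y)\qquad\text{for }s<g<t.\tag{7}$$
Here a free coordinate can have $y_i=1$ only if $t=\gamma_i=\bar g$. In that case $W_i$ and $\tilde W_i$ are continuous at one, with value $t$.

*Step 1: $q_i<\tilde q_i$ on $(s,t)$ for every free $i$.* If $q(g)=\mathbf 0$, this follows from Lemma 4(b). Otherwise, suppose $q_i(g)=\tilde q_i(g)=z$. The function $W_i-\tilde W_i$ is nonnegative near $z$ and vanishes at $z$, so its derivative there is zero. By (5), $C_i(q(g))=C_i(\tilde q(g))$. This is impossible, because $C_{ij}<0$ and $\tilde q(g)\ge q(g)$, strictly in some other free coordinate.

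*Step 2: $R_K(y)>0$.* If $K=\emptyset$, then $tR(y)=\Pi+C(y)>0$, because $y$ is not constant.

Suppose $K\ne\emptyset$, so that $x\in X_K$. I claim that $C_i(x)\ge sv_i$ for every free $i$. For good types this follows from (5). Suppose it fails for a bad type $i$. By (5), just to the right of $s$ both ladders satisfy
$$q_i'=F(g,q),\qquad F(g,\xi)=\frac{v_i\xi_i}{C_i(\xi)-gv_i}.$$
Near $(s,x)$, the function $F$ is continuously differentiable and decreasing in each free $\xi_j$ with $j\ne i$. So $\delta=\tilde q_i-q_i$ satisfies $\delta'\le L\delta$ for some constant $L$. Since $\delta(s)=0$, Gronwall's inequality contradicts Step 1.

The claim says that $\psi_s$ has nonpositive partial derivatives at $x$ in all free coordinates. As $y\ge x$, strict concavity gives $\psi_s(y)<\psi_s(x)=\psi_t(y)$. Hence $R_K(y)>0$.

*Step 3: $R_K(y)\le0$.* Fix $r\in(s,t)$. By Step 1, we can choose $h\in(0,t-r)$ such that $q_i(r+h)<\tilde q_i(r)$ for every free $i$. Apply Lemma 2(a) on $[r,t-h]$ to the paths $g\mapsto q(g+h)$ and $\tilde q$, reading $q(t)$ as $y$. Their maximum runs from $\tilde q(r)$ to $y$. Take $\hat A_i=0$ for $i\in K$ and, for free $i$,
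$$\hat A_i(z)=v_iz\min\{W_i(z)-h,\ \tilde W_i(z)\}+h|v_i|z .$$
On $(\tilde q_i(r),y_i)$, the shifted path reaches $z$ no later than $\tilde q_i$ only if $W_i(z)-h\le\tilde W_i(z)$. On that set, $\hat A_i-A_i=h(|v_i|-v_i)z$. Where $\tilde q_i$ reaches $z$ no later, $\hat A_i-\tilde A_i=h|v_i|z$. Both expressions are nondecreasing in $z$, and none of the measures has an atom in $(\tilde q_i(r),y_i]$. So locality gives the hypotheses of the lemma.

The minimum in $\hat A_i$ equals $r$ at $\tilde q_i(r)$ and $t-h$ at $y_i$. The lemma therefore yields
$$\psi_r(\tilde q(r))+h\sum_{i\notin K}|v_i|\tilde q_i(r)\ \le\ \psi_t(y)-hR_K(y)+h\sum_{i\notin K}|v_i|y_i .$$
By (7), $R_K(y)\le\sum_{i\notin K}|v_i|(y_i-\tilde q_i(r))$. Letting $r\uparrow t$ gives $R_K(y)\le0$, which contradicts Step 2. ∎

This proves existence and uniqueness. Part 1 of the theorem is contained in Lemma 4. Part 2 follows from (5), because $q_i$ is differentiable almost everywhere and $W_i(q_i(g))=g$.

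For part 3, put $T=q(\bar g)$ and $\psi=\bar gR-C$. Above $T$, the functions $\Phi$ and $\psi$ differ by a constant. Hence
$$\Phi(x^m\vee T)-\Phi(T)=\psi(x^m\vee T)-\psi(T)\ge\psi(x^m)-\psi(x^m\wedge T)\ge0 .$$
If $T=\mathbf 0$, the last inequality is strict, which is impossible. So $T$ is not constant, and Lemma 4(d) gives $x^m\vee T=T$. A pure equilibrium at $T$ would contradict Lemma 4(a) and (b).

For part 4, $q(\underline g)$ is interior or $\mathbf 0$, so $\Pi=\underline gR(q(\underline g))-C(q(\underline g))$. ∎

### A.3 Proof of Observation 1

Let $i$ be the bad type and $j$ the good type. Put $\ell_h=b/a$ and $\ell_l=(1-b)/(1-a)$. Differentiation gives $C_i=\varphi(\ell_l)-\varphi(\ell_h)$, where
$$\varphi(\ell)=\lambda f_i\log(f_i+f_j\ell)\qquad\text{or}\qquad\varphi(\ell)=\lambda(\beta_{ij}\log\ell+\beta_{ji}\ell)$$
for the two costs. In both cases $\varphi$ is strictly increasing.

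The test $x^m$ satisfies $C_i=\bar gv_i$. So does $q(\bar g)$: equation (5) gives $C_i\le\bar gv_i$, and the deviation that raises $a$ gives the reverse inequality. Both tests therefore have $\ell_l<1<\ell_h$, and the two ratios move in the same direction from one test to the other. Now $a=(1-\ell_l)/(\ell_h-\ell_l)$ is strictly decreasing in both ratios. Since $q(\bar g)\ge x^m$, both ratios are weakly lower at $q(\bar g)$. ∎

### A.4 Proof of Proposition 1

By Theorem 1, profits are zero and the ladder is continuous. Since $C(q(0))=0$, we have $q(0)=\mathbf 0$. Let $g_1=\max\{g:q(g)=\mathbf 0\}<1$.

For $g>g_1$ we have $g=C(q(g))/R(q(g))$, so $g_1\ge g_0$. If $g_1>g_0$, some $x$ has $C(x)<g_1R(x)$. As $W_i(0+)=g_1$ and $C(\varepsilon x)\le\varepsilon C(x)$, the test $\varepsilon x$ is profitable for small $\varepsilon$. So $g_1=g_0$. Equation (2) is (5). The first condition in (3) is zero profit, and the second follows as in A.3.

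Conversely, let $q$ satisfy the stated conditions and let all rivals use it. Summing (2) over $i$ shows that $gR(q(g))-C(q(g))$ is constant on $(g_0,1]$. By (3), every rung earns zero. For good types, (2) implies $C_i(q(1))\ge v_i$. With (3) and convexity, this gives $\Phi(y)=R(y)-C(y)\le0$ for all $y\ge q(1)$. For any interior test $x$,
$$d\,\Phi(x\vee q(g))=\sum_{i:\,q_i(g)>x_i}\big[C_i(q(g))-C_i(x\vee q(g))\big]\,dq_i(g)\ge0 .$$
Hence $\Phi(x)\le\Phi(x\vee q(1))\le0$. So $q$ is an equilibrium ladder, and it is unique by Theorem 1.

The conditions do not involve $n$. Type $i$ is hired with probability $\mathbb E[q_i(g^*)]$, where $g^*$ is the highest position chosen by any firm. Its distribution function is $g^{n/(n-1)}$, which is strictly increasing in $n$ for $0<g<1$. Since $q_i$ is continuous, nondecreasing and not constant, the last claim follows. ∎

### A.5 Proof of Theorem 2

Fix an equilibrium $(\mu^1,\dots,\mu^n)$ with profits $\Pi^k\ge0$. Each $\mu^k$ is concentrated on the compact set $\{C\le V\}\subset(0,1)^I\cup\{\mathbf 0,\mathbf 1\}$. The test $\mathbf 1$ attracts the same positive share of every type and makes a loss, so no firm uses it.

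Let $H_i^k$ be the marginal distribution functions. Put $\hat H_i^k(z)=H_i^k(z)$ for good types and $\hat H_i^k(z)=H_i^k(z-)$ for bad types. Define
$$Z_i(z)=v_iz\prod_{k\ge3}\hat H_i^k(z),\qquad A^1_i=Z_i\hat H_i^2,\qquad A_i^2=Z_i\hat H_i^1,\qquad\hat A_i=Z_i\max\{\hat H_i^1,\hat H_i^2\}.$$

For $k=1,2$, the function $\Phi^k=A^k-C$ is firm $k$'s payoff when all ties are resolved in its favour. It is upper semicontinuous and at least as large as the true payoff. At an interior test, it is the limit of the true payoffs from slightly raising good coordinates and lowering bad ones. Also $\Phi^k(\mathbf 0)=0>\Phi^k(\mathbf 1)$. So $\max\Phi^k=\Pi^k$, and every point in the support of $\mu^k$ is a maximiser. By the proof of Lemma 1, this support is totally ordered. Let $p^k$ be its quantile path, and put $M=p^1\vee p^2$.

I check the hypotheses of Lemma 2(c), treating bad coordinates as left-continuous. The path $p_i^k$ reaches $z$ at time $H_i^k(z-)$ and exceeds it at time $H_i^k(z)$. Up to countably many points, the set where $p_i^1$ is no later than $p_i^2$ is $\{\hat H_i^1\le\hat H_i^2\}$. There $\hat A_i=A_i^1$, so the non-atomic parts of the measures agree. For the atoms:

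- If $i$ is good and $H_i^1(z-)\le H_i^2(z-)$, then $\hat A_i(z-)=A_i^1(z-)$ and $\hat A_i(z)\ge A_i^1(z)$.
- If $i$ is bad and $H_i^1(z)\le H_i^2(z)$, then $\hat A_i(z+)=A_i^1(z+)$ and $\hat A_i(z)\le A_i^1(z)$.

In both cases the jump of $\hat A_i$ is at least that of $A_i^1$. The conditions for firm 2 are symmetric. Hence
$$(\hat A-C)(M(0))\le(\hat A-C)(M(1))\le\Phi^1(M(1))\le\Pi^1.\tag{8}$$
The middle inequality holds because $\hat H_i^2(M_i(1))=1$ for good types and $\hat A_i\le A_i^1$ for bad types.

Now let $a=p^1(0)$ and $b=p^2(0)$. I claim that
$$\hat A_i(a_i\vee b_i)\ge A_i^1(a_i)+A_i^2(b_i)\quad\text{for all }i.\tag{9}$$

- If $a_i>b_i$, then $A_i^2(b_i)=0$. Also $\hat A_i(a_i)\ge A_i^1(a_i)$. This is clear for a good type, and for a bad type it holds with equality because $\hat H_i^1(a_i)=0$. The case $a_i<b_i$ is symmetric.
- If $a_i=b_i$ and $i$ is bad, all three terms vanish.
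- If $a_i=b_i=z$ and $i$ is good, (9) holds unless $A_i^1(z)$ and $A_i^2(z)$ are both positive. But then both firms have an atom at $z$ and tie for first place with positive probability. On this atom, firm 1's true payoff would be strictly below $\Phi^1\le\Pi^1$, which is impossible in equilibrium.

Since $C(a\vee b)\le C(a)+C(b)$, inequality (9) gives $(\hat A-C)(M(0))\ge\Pi^1+\Pi^2$. With (8), this yields $\Pi^2=0$. The labelling of the firms was arbitrary. ∎

### A.6 Proof of Theorem 3

Write $q=q^\lambda(g)$. Profits are zero, so $C(q)=gR(q)$.

*Part 1.* Fix a good type $j$ and $0<t<gv_j/b_j$. Consider the test $x$ with $x_j=1-e^{-t/\lambda}$, the other good coordinates equal to $1-\lambda$, and the bad coordinates equal to $\lambda$. For bad $i$, $\lambda D(x_i\|x_j)\to t$. All other divergences are $O(\log\frac1\lambda)$. So $C(x)\to b_jt$. The deviation is not profitable, and hence
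$$v_jx_jW_j(x_j)\le b_jt+o(1).$$
For small $\lambda$ this gives $W_j(x_j)<g$, and so $q_j\ge x_j$. Letting $t\uparrow gv_j/b_j$ proves the first claim.

Now take $\lambda\le\frac12$ small enough that $q_j\ge\frac12$, and suppose $q_i<\lambda$ for some $i$. Deviating to $q\vee\lambda\mathbf 1$ loses at most $\lambda\sum_k|v_k|$ in revenue. No divergence increases, since each pair of coordinates becomes equal or moves weakly closer within its original range. Moreover,
$$D(q_j\|q_i)-D(q_j\|\lambda)\ge\tfrac12\log(\lambda/q_i)-\log2 .$$
Optimality of $q$ requires $\beta_{ji}\big(\tfrac12\log(\lambda/q_i)-\log2\big)\le\sum_k|v_k|$. Thus $q_i\ge\kappa\lambda$, with $\kappa$ depending only on $v$ and $\beta$. The bound on the cost of the pass signal follows.

*Part 2.* We have $D(a\|b)\ge(1-a)\log\frac1{1-b}-\log2$. Keeping only the terms with $i$ bad and $j$ good, part 1 gives
$$R(q)=\frac{C(q)}g\ge\sum_{i\in I^-}\tau_i(1-q_i)-o(1).\tag{10}$$
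Since $R(q)\ge0$, we also have $\sum_{i\in I^-}|v_i|(1-q_i)\ge|\sum_iv_i|$. Therefore
$$\liminf R(q)\ge\Big|\sum_iv_i\Big|\,\min_{i\in I^-}\frac{\tau_i}{|v_i|}>0 .$$
Total spending is $S^\lambda=\mathbb E[n\,g\,R(q^\lambda(g))]$, where $g=U^{n-1}$ and $\mathbb E[ng]=1$. Fatou's lemma gives $\liminf S^\lambda>0$.

Combining (10) with $R(q)\le V-\sum_{i\in I^-}|v_i|q_i$ and $\sum_{i\in I^-}\tau_i=V$ gives
$$\sum_{i\in I^-}(|v_i|-\tau_i)\,q_i\le o(1).$$
If all the coefficients are positive, every bad coordinate tends to zero. Then $R(q)\to V$, and $S^\lambda\to V$ by dominated convergence.

*Part 3.* Take a subsequence along which $q_i\to a<1$, and deviate by raising coordinate $i$ to a fixed $z\in(a,1)$. Revenue falls by at most $|v_i|$. For each $j\ne i$,
$$D(q_j\|z)-D(q_j\|q_i)\le O(1),\qquad D(z\|q_j)-D(q_i\|q_j)=-(z-q_i)\log\frac{q_j}{1-q_j}+O(1).$$
By part 1, $\lambda\log\frac{q_j}{1-q_j}$ is at least $gv_j/b_j-o(1)$ for good $j$, and at least $-o(1)$ for bad $j$. So the cost falls by at least $(z-a)g\tau_i-o(1)$. Optimality gives $(z-a)g\tau_i\le|v_i|$, and letting $z\uparrow1$ proves the bound. If $|v_i|<\tau_i$, the bound is positive for $g$ near one. The highest position lies there with a positive probability that does not depend on $\lambda$.

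*The monopolist.* Passing good types with probability $1-\lambda$ and bad types with probability $\lambda$ earns $V-O(\lambda\log\frac1\lambda)$. So, for small $\lambda$, the optimal test fails bad types with probability at least $\frac12$. Since $C(x)=C(\mathbf 1-x)$, the truncation argument of part 1 applies to the failure probabilities. It bounds them below by $\kappa\lambda$. ∎

### A.7 Proof of Proposition 2

Let $x^*$ pass exactly the good types. Since $W_j(1)\ge\bar w(0)=1/n$, we have $\Pi\ge V/n-\lambda c(x^*)$. Industry profits cannot exceed $V$, which proves the second claim.

At the rung $q(0)$, type $j$ contributes revenue $v_j/n$ if $\gamma_j=0$ and nothing otherwise. Hence
$$\sum_{j\in I^+:\ \gamma_j>0}v_j\le n\lambda c(x^*).$$
For small $\lambda$, this forces $\gamma_j=0$ for every good type. ∎

## B The example costs

Both costs are lower semicontinuous and vanish on constant tests.

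*Convexity.* By the log-sum inequality, $D$ is jointly convex. It is affine along a segment only if $(a,b)$ stays on one ray from the origin and $(1-a,1-b)$ does too. So if either cost is affine between distinct tests $x$ and $y$, then $x$ and $y$ are linearly dependent, and so are $\mathbf 1-x$ and $\mathbf 1-y$. The line through $x$ and $y$ then contains both $\mathbf 0$ and $\mathbf 1$, so it consists of constant tests. This gives Assumption 1(a).

*Mutual information.* Let $\eta$ be the binary entropy function and $r(x)=\sum_if_ix_i$. Then
$$C(x)=\lambda\Big[\eta(r(x))-\sum_if_i\eta(x_i)\Big].$$
If $x$ and $y$ are not ordered, $r(x)$ and $r(y)$ lie strictly between $r(x\wedge y)$ and $r(x\vee y)$, and the two pairs have the same sum. Strict concavity of $\eta$ gives Assumption 1(b). Assumption 2 follows from
$$C_i=\lambda f_i\Big(\log\frac{x_i}{1-x_i}-\log\frac r{1-r}\Big),\qquad C_{ij}=-\frac{\lambda f_if_j}{r(1-r)}\quad(i\neq j).$$

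*Log-likelihood ratio cost.* If $b\in\{0,1\}$ and $a\ne b$, then $D(a\|b)=\infty$. So the cost is finite exactly on $(0,1)^I\cup\{\mathbf 0,\mathbf 1\}$. In the interior, for $i\ne j$,
$$C_{ij}=-\lambda\Big(\frac{\beta_{ij}}{x_j(1-x_j)}+\frac{\beta_{ji}}{x_i(1-x_i)}\Big)<0 .$$
This gives Assumption 2. It also gives Assumption 1(b) by integration, since two tests of finite cost that are not ordered are both interior.
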